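\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Asymptotically perfect covering codes for permutations]%
{Asymptotically perfect\\ covering codes for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sphere-covering bound for the symmetric group $S_n$ is asymptotically
exact for every fixed radius in the Hamming, Cayley, Kendall and Ulam metrics. More
generally, let $B$ be a set of permutations that each move exactly $k$ points, with no
point moved by more than a fraction $(\log n)^{-c}$ of them, where $k$ and $c>0$ are
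fixed. Then $(1+o(1))\,n!/|B|$ translates of $B$ cover $S_n$. We encode permutations as
words of bounded length and map these words to a fixed abelian group, in which almost
every element selects a small set of coordinates. We lift this structure by a random
process in finitely many rounds. Each round ignores the coordinates used by later rounds,
which allows a later codeword to avoid the words already covered.
\end{abstract}

\maketitle

\section{Introduction}

The covering number $K_d(n,R)$ is the least number of balls of radius $R$ that cover the
symmetric group $S_n$ in a metric $d$. The centres of such balls form a \emph{covering
code}. We write a permutation as the sequence $x(1),\dots,x(n)$ and consider four
standard metrics. The Hamming distance counts the positions in which two sequences differ.
The other three count the steps needed to turn one sequence into the other. A Cayley step
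swaps two letters, a Kendall step swaps two adjacent letters, and an Ulam step deletes one
letter and reinserts it anywhere. In each metric all balls of radius $R$ have the same
size $V_d(n,R)$, whose leading term is shown in Table~\ref{tab:balls}.

Counting and the greedy algorithm \cite{Lovasz} give
\begin{equation}\label{eq:trivial}
  \frac{n!}{V_d(n,R)}\le K_d(n,R)\le\bigl(1+\log V_d(n,R)\bigr)\frac{n!}{V_d(n,R)}.
\end{equation}
The first inequality is the \emph{sphere-covering bound}, and a code attaining it is
perfect. Rothaus and Thompson \cite{RothausThompson} found arithmetic obstructions to
perfect codes of radius $1$ in the Cayley metric, and Buzaglo and Etzion
\cite{BuzagloEtzion} found obstructions in the Kendall metric. Tilings by conjugacy
classes are studied in \cite{SomlaiXiaZhou}. Work on coverings of $S_n$ has mostly
concerned large radii; see, for example,
\cite{CameronWanless,Quistorff,HendreyWanless,WangMazumdarWornell}.

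For binary words, Kabatiansky and Panchenko \cite{KP} proved that the sphere-covering
bound is asymptotically exact at radius $1$. The same statement for every fixed radius
was conjectured in \cite{CHLL}. It was recently proved by Liu \cite{Liu} and
independently in \cite{Nilsson,Hexagon}, the last of which treats prime-power alphabets.
Liu's proof uses linear algebra to ensure that the different errors within a given set of
blocks have different syndromes. For permutations, the effect of an error on a syndrome
depends on the letters that happen to occupy the affected positions, so this step is not
available. To our knowledge, the asymptotic value of $K_d(n,R)$ was not known in any of
the four metrics, even at the smallest nontrivial radius.

We replace the linear algebra by a random lifting process. The result is the following
theorem.

\begin{theorem}\label{thm:main}
Let $d$ be the Hamming, Cayley, Kendall or Ulam metric. Fix $R\ge1$, with $R\ge2$ in the
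Hamming case. Then, as $n\to\infty$,
\[
  K_d(n,R)=(1+o(1))\,\frac{n!}{V_d(n,R)}.
\]
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{The leading term of $V_d(n,R)$ for fixed $R$. Here $D_R$ is the number of
derangements of $R$ points.}
\label{tab:balls}
\begin{tabular}{@{}cccc@{}}
\toprule
Hamming & Cayley & Kendall & Ulam \\
\midrule
$D_R\,n^R/R!$ & $n^{2R}/(2^RR!)$ & $n^R/R!$ & $n^{2R}/R!$ \\
\bottomrule
\end{tabular}
\end{table}

Three of the four cases follow from a statement that requires no symmetry. For nonempty
$B\subseteq S_n$, let $K(B)$ be the least size of a set $T\subseteq S_n$ that meets $xB$
for every $x\in S_n$. Equivalently, $K(B)$ is the least number of left translates of
$B^{-1}$ that cover $S_n$. Clearly $K(B)\ge n!/|B|$.

\begin{theorem}\label{thm:general}
Fix $k\ge2$ and $c>0$. For all large $n$, let $B=B(n)\subseteq S_n$ be a nonempty set of
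permutations that each move exactly $k$ points, and suppose that no point is moved by
more than $|B|/(\log n)^c$ of them. Then
\[
  K(B)=(1+o(1))\,\frac{n!}{|B|}.
\]
\end{theorem}

For example, take any graph on $[n]=\{1,\dots,n\}$ with $m\ge1$ edges and maximum degree
at most $m/(\log n)^c$. The Cayley graph of $S_n$ defined by the corresponding
transpositions has domination number $(1+o(1))\,n!/m$.

The proof has four steps.
\begin{enumerate}
\item We encode a permutation as a word with a bounded number $M$ of coordinates, over
large alphabets whose symbols have parities. A typical move changes exactly $t$
coordinates and reverses their parities.
\item We map the words to an abelian group of bounded size. Almost every element of this
group selects a set $S$ of $Lt$ coordinates, where $1\ll L\ll M$. We split $S$ into
$t$-sets $J_1,\dots,J_L$.
\item We choose codewords in $L$ rounds. In round $a$, a word may be covered by a move in
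$J_a$. Whether this happens does not depend on its symbols in $J_{a+1},\dots,J_L$, as
long as their parities are fixed. After the last round only a small fraction of the words
is uncovered.
\item We cover the remaining permutations by moves in small sets of positions that were
kept in reserve.
\end{enumerate}

The third step is what separates this construction from a random code, which at the same
size would miss a fraction $1/e$ of the space. To avoid this loss, a new codeword must
have almost all of its neighbours still uncovered. This looks like an unbounded number of
conditions. However, the neighbours obtained by moves in the same $t$-set are
indistinguishable to the earlier rounds, so there are at most $\binom Mt$ conditions.
They hold together with probability bounded away from zero, and we compensate by sampling
codewords at a correspondingly higher rate. The price is that each codeword wastes the
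moves that touch $(L-1)t$ of its $M$ coordinates.

The second step uses the construction with disjoint representations and lines in a finite
plane from \cite[\S\S4.2--4.3]{Liu}, which is credited there also to
\cite{Nilsson,Hexagon}. Covering in many small random rounds is an idea of R\"odl
\cite{Rodl}, and the fourth step is the recursion of Cooper, Ellis and Kahng \cite{CEK}
and of Krivelevich, Sudakov and Vu \cite{KSV}. We prove the versions that we need.

\section{A small quotient that selects coordinates}

Given elements $h_1,\dots,h_M$ of an abelian group and subspaces $U_1,\dots,U_M$ of a
vector space, write
\[
  h_S\coloneqq\sum_{i\in S}h_i,\qquad U_S\coloneqq\sum_{i\in S}U_i
  \qquad(S\subseteq[M]).
\]
The next proposition is a variant of \cite[Lemmas 4.1 and 4.2]{Liu}.

\begin{proposition}\label{prop:quotient}
Let $r\ge1$ and $\delta>0$. For every sufficiently large $M$ there are a finite
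$\F_2$-space $H$, elements $h_1,\dots,h_M\in H$, a prime $q$, a finite $\F_q$-space $U$,
subspaces $U_1,\dots,U_M\le U$, and a family $\mathcal S$ of $r$-subsets of $[M]$ such
that:
\begin{enumerate}
\item $q|H|\ge\binom Mr$.
\item $U_S$ has codimension $1$ in $U$ for every $S\in\mathcal S$.
\item The sets $\{h_S\}\times U_S$, for $S\in\mathcal S$, cover at least a fraction
$1-\delta$ of $H\times U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q_0$ be large in terms of $\delta$, and let $M$ be large in terms of $q_0$, $r$ and
$\delta$. Choose $H$ so that $\mu\coloneqq\binom Mr/|H|$ lies in $[q_0,2q_0)$. By the
prime number theorem there is a prime $q$ with $\mu\le q\le(1+\delta/4)\mu$. This gives
(1).

Choose the $h_i$ independently and uniformly. The sums $h_S$ over the $r$-sets $S$ are
uniform and pairwise independent. Discard every $r$-set that meets another $r$-set with
the same sum. An $r$-set meets at most $(r^2/M)\binom Mr$ others, so the expected
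fraction discarded is at most $r^2\mu/M$. Next, for each $h\in H$, discard further sets
until at most $q$ have sum $h$. The original number of sets with sum $h$ has mean
$\mu\le q$ and variance at most $\mu$. Hence this step discards an expected fraction at
most $\mu^{-1/2}$. Fix a choice for which the remaining family $\mathcal S$ satisfies
\[
  |\mathcal S|\ge(1-\delta/2)\mu|H|.
\]

For each $h$, the members of $\mathcal S$ with sum $h$ are pairwise disjoint. Assign to
them distinct lines $\Lambda_S$ through the origin of $\F_q^2$. Put $U_{i,h}=\Lambda_S$
if $i\in S\in\mathcal S$ and $h_S=h$, and put $U_{i,h}=\F_q^2$ if there is no such $S$.
Define
\[
  U\coloneqq(\F_q^2)^H,\qquad U_i\coloneqq\prod_{h\in H}U_{i,h}.
\]
Let $S\in\mathcal S$. If $\sum_{i\in S}U_{i,h}\ne\F_q^2$, then all the summands are the
same line. Thus $S$ is contained in a single member of $\mathcal S$ with sum $h$. That
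member must be $S$, and so $h=h_S$. Therefore
\[
  U_S=\{u\in U:u_{h_S}\in\Lambda_S\},
\]
which proves (2). Distinct lines meet only at the origin, so the fraction in (3) is at
least
\[
  \frac{|\mathcal S|}{|H|}\cdot\frac{q-1}{q^2}
  \ge\frac{1-\delta/2}{1+\delta/4}\Bigl(1-\frac1q\Bigr)\ge1-\delta.\qedhere
\]
\end{proof}

\section{Lifting the quotient to an almost covering}

Let $X_1,\dots,X_M$ be finite sets with \emph{parity maps} $\pi_i:X_i\to\F_2$. For
$A\subseteq[M]$, put $X_A=\prod_{i\in A}X_i$, and write $x_A$ for the restriction of a
word $x$ to $A$. Put $X=X_{[M]}$.

A \emph{system of moves of order $t$} assigns a set $N(w)\subseteq X_J$ to each $t$-set
$J\subseteq[M]$ and each $w\in X_J$, in such a way that
\[
  \pi_i(w'_i)\ne\pi_i(w_i)\qquad\text{for all }w'\in N(w)\text{ and }i\in J.
\]
If $J\subseteq A$ and $x\in X_A$, let $N_J(x)\subseteq X_A$ consist of the words obtained
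from $x$ by replacing $x_J$ with a member of $N(x_J)$. The \emph{neighbours} of $x\in X$
are the members of the sets $N_J(x)$.

Given $D>0$ and $0<\sigma<1/2$, call $w\in X_J$ \emph{regular} if
\begin{equation}\label{eq:regular}
  \bigl||N(w)|-D\bigr|\le\sigma D
  \qquad\text{and}\qquad
  |\{w'\in N(w):w'_i=\xi\}|\le\sigma D
\end{equation}
for all $i\in J$ and $\xi\in X_i$. Call $x\in X$ regular if $x_J$ is regular for every
$t$-set $J$.

\begin{proposition}\label{prop:lift}
Let $t\ge1$ and $0<\delta<1$. For every sufficiently large $M$ there is $\sigma>0$ with
the following property. For every system of moves of order $t$ on $M$ coordinates and
every $D>0$, there is a random set $T\subseteq X$ such that every regular $x\in X$
satisfies
\[
  \Pr(x\in T)\le\frac{1+\delta}{\binom Mt D}
  \qquad\text{and}\qquad
  \Pr(x\text{ has no neighbour in }T)\le\delta.
\]
\end{proposition}

We first describe $T$. Choose $L$ with $(2L)^{-1/2}\le\delta/3$, and put $r=Lt$. Let $M$
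be so large that Proposition~\ref{prop:quotient} applies with $\delta/3$ in place of
$\delta$, and that
\begin{equation}\label{eq:M}
  \binom Mt\le\Bigl(1+\frac\delta2\Bigr)\binom{M-r+t}{t}.
\end{equation}
Fix the objects given by that proposition. In this section, $O(\cdot)$ and $o(1)$ refer
to $\sigma\to0$ with these objects fixed, and they are uniform in the system of moves and
in $D$. We may assume that a regular word exists. Then \eqref{eq:regular} forces
$D\ge1/\sigma$.

\subsection{Labels}
Choose $h_0\in H$, $u_0\in U$, and $u_i(\xi)\in U_i$ for all $i\in[M]$ and $\xi\in X_i$,
independently and uniformly. We call these choices the \emph{labels}. For $x\in X$, set
\[
  h(x)\coloneqq h_0+\sum_{i=1}^M\pi_i(x_i)h_i,\qquad
  u(x)\coloneqq u_0+\sum_{i=1}^Mu_i(x_i).
\]
For each $x$, the pair $(h(x),u(x))$ is uniform on $H\times U$.

Let $W\subseteq[M]$. A word $x$ that is defined at least on $[M]\setminus W$ is
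\emph{$W$-aligned} if
\[
  u_0+\sum_{i\in[M]\setminus W}u_i(x_i)\in U_W.
\]
For $x\in X$ this says that $u(x)\in U_W$. A $W$-aligned word is $S$-aligned for every
$S\supseteq W$.

\subsection{States and rounds}
Let $\mathcal P$ be the set of ordered partitions $P=(J_1,\dots,J_L)$ of members of
$\mathcal S$ into $t$-sets, and write $S(P)=J_1\cup\dots\cup J_L$. Each $r$-set has
$\kappa=r!/(t!)^L$ ordered partitions of this kind. For $0\le a\le L$, put
\[
  A_a(P)\coloneqq[M]\setminus(J_{a+1}\cup\dots\cup J_L).
\]
A \emph{state of level $a$} is a pair $(P,w)$ with $P\in\mathcal P$ and
$w\in X_{A_a(P)}$. For a word $x$ defined at least on $A_a(P)$, we abbreviate
$(P,x_{A_a(P)})$ to $[P,x]_a$. The \emph{root} of $(P,w)$ is the pair
\[
  \bigl(S(P),\,w_{[M]\setminus S(P)}\bigr).
\]
The state is \emph{aligned} if $w$ is $S(P)$-aligned, and it is \emph{regular} if
$w_{J_1},\dots,w_{J_a}$ are regular.

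A \emph{frame of level $a$}, for $1\le a\le L$, is a sequence
\[
  F=(J_1,\dots,J_{a-1},*,J_{a+1},\dots,J_L)
\]
obtained by erasing the $a$th part of some $P\in\mathcal P$. Every such $P$ is a
\emph{completion} of $F$. Let $d_F$ be the number of completions, and let $W(F)$ be the
union of the $L-1$ parts of $F$. The set $A_a(P)$ is the same for all completions, and we
denote it by $A(F)$. By Proposition~\ref{prop:quotient}(2), the number
\[
  \rho_F\coloneqq\frac{q|U_{W(F)}|}{|U|}
\]
equals $|U_{W(F)}|/|U_{S(P)}|$ for every completion $P$.

Define positive constants by
\begin{equation}\label{eq:theta}
  \theta_0=\frac1\kappa,\qquad
  \lambda_a=\frac1{\kappa L\theta_{a-1}},\qquad
  \theta_a=\theta_{a-1}e^{-\lambda_a}\qquad(1\le a\le L).
\end{equation}
For a frame $F$ of level $a$, put
\[
  p_F\coloneqq\frac{\lambda_a}{D\rho_F\theta_{a-1}^{\,d_F-1}}.
\]
Since $p_F=O(\sigma)$, this is a probability when $\sigma$ is small.

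We now declare some states \emph{open}. All random choices below are independent of one
another and of the labels. For each $S\in\mathcal S$ and each $w\in X_{[M]\setminus S}$,
choose one of the $\kappa$ ordered partitions $P$ of $S$ uniformly. The resulting pairs
$(P,w)$ are the open states of level $0$. For $a=1,\dots,L$, perform the following round.
\begin{enumerate}
\item Consider all pairs $(F,z)$, where $F$ is a frame of level $a$ and $z\in X_{A(F)}$.
Call such a pair \emph{eligible} if $z$ is $W(F)$-aligned and $[P,z]_{a-1}$ is open for
every completion $P$ of $F$.
\item Mark each pair $(F,z)$ with probability $p_F$. Call it \emph{chosen} if it is both
eligible and marked.
\item Let $(P,w)$ be a state of level $a$, and let $F$ be obtained from $P$ by erasing
$J_a$. Declare $(P,w)$ open if $[P,w]_{a-1}$ is open and no pair $(F,z)$ with
$z\in N_{J_a}(w)$ is chosen.
\end{enumerate}
Finally, set
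\[
  T\coloneqq\{x\in X:h(x)=h_{W(F)}\text{ and }(F,x_{A(F)})\text{ is chosen, for some
  frame }F\}.
\]

\subsection{Asymptotic independence}
Call two members of $N_J(w)$ \emph{separated} if they differ in every coordinate of $J$.
If $w_J$ is regular, then \eqref{eq:regular} shows that all but a fraction $O(\sigma)$ of
the ordered pairs in $N_J(w)$ are separated.

\begin{lemma}\label{lem:aligned}
Let $(P,w)$ be a regular state of level $a\ge1$, and let $F$ be obtained from $P$ by
erasing $J_a$. Let $Z$ be the fraction of the words in $N_{J_a}(w)$ that are
$W(F)$-aligned. Then
\[
  \E\bigl[\one_{\{(P,w)\text{ is aligned}\}}(Z-\rho_F)^2\bigr]=O(\sigma).
\]
\end{lemma}

\begin{proof}
Write $S=S(P)$ and $W=W(F)$. Condition on $u_0$ and on the labels in coordinates outside
$S$, and suppose that $v=u_0+\sum_{i\in[M]\setminus S}u_i(w_i)$ lies in $U_S$. A word
$z\in N_{J_a}(w)$ is $W$-aligned exactly when
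\[
  v+\sum_{i\in J_a}u_i(z_i)\in U_W.
\]
The sum over $J_a$ is uniform on $U_{J_a}$, which maps onto $U_S/U_W$. The event
therefore has probability $\rho_F$. For separated words these events are independent.
Thus $Z$ has conditional mean $\rho_F$ and conditional variance $O(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:independent}
Fix $\ell\ge1$ and $0\le a\le L$. Let $(P_1,w_1),\dots,(P_\ell,w_\ell)$ be regular states
of level $a$ with distinct roots. Let $G$ be an event, determined by the labels, on which
all these states are aligned. Then
\[
  \Pr(G\text{ holds and all $\ell$ states are open})=\Pr(G)\,\theta_a^\ell+o(1),
\]
uniformly in the states and in $G$.
\end{lemma}

\begin{proof}
We use induction on $a$, for all $\ell$ at once. At level $0$ the formula is exact,
because distinct roots use independent choices.

Let $a\ge1$ and write $\theta=\theta_{a-1}$. Let $G'$ be the event that $G$ holds and all
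the states $[P_j,w_j]_{a-1}$ are open. These states are regular and have the same roots
as the given ones, so
\begin{equation}\label{eq:parents}
  \Pr(G')=\Pr(G)\,\theta^\ell+o(1).
\end{equation}

We first count eligible pairs. Fix $j$, let $J$ be the $a$th part of $P_j$, and let
$F=F_j$ be the frame obtained by erasing it. Call $z\in N_J(w_j)$ \emph{fresh} if, for
every $i\in J$, the symbol $z_i$ is not the $i$th symbol of any of $w_1,\dots,w_\ell$. By
\eqref{eq:regular}, all but a fraction $O(\sigma)$ of the words in $N_J(w_j)$ are fresh.

We have $[P_j,z]_{a-1}=[P_j,w_j]_{a-1}$. Hence, on $G'$, the pair $(F,z)$ is eligible
exactly when $z$ is $W(F)$-aligned and the $d_F-1$ states
\begin{equation}\label{eq:extra}
  [P,z]_{a-1},\qquad P\ne P_j\text{ a completion of }F,
\end{equation}
are open. These states are regular, because $z$ agrees with $w_j$ on the first $a-1$
parts of $F$. They are aligned whenever $z$ is $W(F)$-aligned. Their roots are distinct,
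because different completions have different unions.

If a completion $P\ne P_j$ has $a$th part $J'$, then there is a coordinate
$i\in J\setminus J'$. This coordinate lies outside $S(P)=W(F)\cup J'$, so the root of
$[P,z]_{a-1}$ records $z_i$. It follows that, for fresh $z$, the roots in
\eqref{eq:extra} differ from the $\ell$ given roots. It also follows that the lists
\eqref{eq:extra} for two separated words have no root in common.

Let $G_z$ be the event that $z$ is $W(F)$-aligned, and let $E_z$ be the event that
$(F,z)$ is eligible. For fresh separated words $z,z'$, the induction hypothesis gives
\begin{align*}
  \Pr(G'\cap E_z)&=\Pr(G\cap G_z)\,\theta^{\ell+d_F-1}+o(1),\\
  \Pr(G'\cap E_z\cap E_{z'})&=\Pr(G\cap G_z\cap G_{z'})\,\theta^{\ell+2d_F-2}+o(1).
\end{align*}
Let $Y$ and $Z$ be the fractions of $z\in N_J(w_j)$ for which $E_z$ and $G_z$ hold,
respectively. Averaging the last two formulas, and using \eqref{eq:parents} and
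Lemma~\ref{lem:aligned}, we obtain
\begin{equation}\label{eq:concentration}
  \E\bigl[\one_{G'}(Y-\rho_F\theta^{d_F-1})^2\bigr]
  =\theta^{\ell+2d_F-2}\,\E\bigl[\one_G(Z-\rho_F)^2\bigr]+o(1)=o(1).
\end{equation}

Let $\mathcal C_j$ be the set of eligible pairs $(F_j,z)$ with $z\in N_J(w_j)$. By
\eqref{eq:concentration} and the definition of $p_{F_j}$, we have
\[
  p_{F_j}|\mathcal C_j|=\lambda_a+o(1)\qquad(1\le j\le\ell)
\]
on $G'$, outside an event of probability $o(1)$.

These sets are almost disjoint. Indeed, suppose that
$(F,z)\in\mathcal C_j\cap\mathcal C_{j'}$ with $j\ne j'$. If $P_j=P_{j'}$, then $w_j$ and
$w_{j'}$ agree outside $J$ and the two states have the same root, which is excluded.
Hence the $a$th part $J'$ of $P_{j'}$ differs from $J$. The word $z$ agrees with $w_{j'}$
on $J\setminus J'$, so it is not fresh. Thus
$|\mathcal C_j\cap\mathcal C_{j'}|=O(\sigma D)$.

Consequently the marking probabilities of the pairs in $\bigcup_j\mathcal C_j$ have sum
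$\ell\lambda_a+o(1)$, and each of them is $O(\sigma)$. The marks of round $a$ are
independent of $G'$ and of the sets $\mathcal C_j$. On $G'$, all $\ell$ states are open
exactly when no pair in this union is marked. The required probability is therefore
\[
  \Pr(G')\,e^{-\ell\lambda_a}+o(1)=\Pr(G)\,\theta_a^\ell+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Let $x\in X$ be regular, and let $F$ be a frame of level $a$. The event that
$h(x)=h_{W(F)}$ and $x$ is $W(F)$-aligned has probability $\rho_F/(q|H|)$. On this event
the $d_F$ states $[P,x]_{a-1}$, where $P$ completes $F$, are aligned. They are regular
and have distinct roots. By Lemma~\ref{lem:independent}, the frame $F$ puts $x$ into $T$
with probability
\[
  (1+o(1))\,\frac{\rho_F}{q|H|}\,\theta_{a-1}^{\,d_F}\,p_F
  =\frac{1+o(1)}{\kappa L\,q|H|\,D}.
\]
There are at most $\kappa\binom Mr/\binom{M-r+t}{t}$ frames of each level. Summing over
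the $L$ levels and using Proposition~\ref{prop:quotient}(1) gives
\[
  \Pr(x\in T)\le\frac{1+o(1)}{\binom{M-r+t}{t}D}.
\]
The first assertion follows from \eqref{eq:M} when $\sigma$ is small.

For the second assertion, order $\mathcal S$ arbitrarily. Let $G_S$ be the event that $S$
is the first member of $\mathcal S$ with $h(x)=h_S$ and $u(x)\in U_S$. These events are
disjoint, and their total probability is at least $1-\delta/3$.

Suppose that $G_S$ holds, and let $P=(J_1,\dots,J_L)$ be the ordered partition of $S$ for
which $[P,x]_0$ is open. If $[P,x]_L$ is not open, let $a$ be the first level at which
$[P,x]_a$ is not open, and let $F$ be obtained by erasing $J_a$. Then $(F,z_{A(F)})$ is
chosen for some $z\in N_{J_a}(x)$. A move in $J_a$ reverses the parities in $J_a$, so
\[
  h(z)=h_S+h_{J_a}=h_{W(F)}.
\]
Hence $z\in T$. By Lemma~\ref{lem:independent} with $\ell=1$, the probability that $x$
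has no neighbour in $T$ is therefore at most
\[
  \frac\delta3+\sum_{P\in\mathcal P}
  \Pr\bigl(G_{S(P)}\text{ holds and }[P,x]_L\text{ is open}\bigr)
  \le\frac\delta3+\kappa\theta_L+o(1).
\]

Put $\nu_a=\kappa\theta_a$. This sequence decreases from $\nu_0=1$. From
\eqref{eq:theta} and $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we get
\[
  \nu_a\le\nu_{a-1}-\frac1L+\frac1{2L^2\nu_L}.
\]
Summing over $a$ gives $\nu_L\le1/(2L\nu_L)$. Thus
$\kappa\theta_L\le(2L)^{-1/2}\le\delta/3$, and the second assertion follows when $\sigma$
is small.
\end{proof}

\section{Encoding permutations as words}

Call a nonempty set $B\subseteq S_n$ \emph{$\varepsilon$-efficient} if there is a random
set $T\subseteq S_n$ with
\[
  \E|T|\le(1+\varepsilon)\frac{n!}{|B|}
  \qquad\text{and}\qquad
  \E\,|\{x\in S_n:xB\cap T=\varnothing\}|\le\varepsilon\,n!.
\]
We will verify this property as follows. Given $t$ and $0<\varepsilon<1$, put
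$\delta=\varepsilon/4$, and take $M$ and $\sigma$ as in Proposition~\ref{prop:lift}.
Suppose that $S_n$ is identified with a subset of $X$, and that a system of moves and a
number $D$ satisfy these conditions:
\begin{enumerate}
\item[(a)] The neighbours of every $x\in S_n$ lie in $xB$.
\item[(b)] For all but $\delta n!$ permutations $x$, both $x$ and all its neighbours are
regular.
\item[(c)] $\binom MtD\ge(1-\delta)|B|$.
\end{enumerate}
Keep only the regular permutations in the random set of Proposition~\ref{prop:lift}.
Their expected number is at most $(1+\delta)(1-\delta)^{-1}n!/|B|$, and the expected
number of permutations with no neighbour among them is at most $2\delta n!$. Hence $B$ is
$\varepsilon$-efficient.

\begin{proposition}\label{prop:support}
For all $k\ge2$ and $0<\varepsilon<1$ there is $\gamma>0$ such that the following holds
for every $n$. If each member of a nonempty set $B\subseteq S_n$ moves exactly $k$
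points, and no point is moved by more than $\gamma|B|$ members, then $B$ is
$\varepsilon$-efficient.
\end{proposition}

\begin{proof}
Take $t=2k$ and $D=t!\,|B|/M^t$. Condition (c) holds when $M$ is large. Fix such an $M$
and the corresponding $\sigma$.

Colour the cells of $[n]\times[n]$ with $M$ colours, in a way to be chosen below. Let
$X_j$ consist of all sets of cells of colour $j$, with parity given by size. Identify
$x\in S_n$ with the word whose $j$th symbol is the set of cells $(i,x(i))$ of colour $j$.

For $b\in B$, passing from $x$ to $xb$ removes the cells $(i,x(i))$ and adds the cells
$(i,x(b(i)))$, where $i$ runs over the points moved by $b$. These are $2k$ distinct
cells. Let $N_J(x)$ consist of those $xb$ for which the set of colours of these cells is
$J$. Such a move adds or removes exactly one cell of each colour in $J$, so it reverses
the parities in $J$. Whether $b$ gives such a move, and the result of the move in the
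coordinates $J$, can be read from $x_J$. We therefore obtain a system of moves satisfying
(a), where $N(w)=\varnothing$ if $w$ is not the restriction of a permutation.

Choose the colours independently and uniformly. For fixed $x$ and $J$, the number
$|N_J(x)|$ is a sum of indicators indexed by $B$, and its mean is $D$. Two of these
indicators are independent when the permutations move disjoint sets of points. Hence the
variance is at most $k\gamma|B|^2$. By Chebyshev's inequality and averaging, there is a
colouring for which all but a fraction $\binom Mtk\gamma^{1/2}$ of the permutations $x$
satisfy
\[
  \bigl||N_J(x)|-D\bigr|\le\gamma^{1/4}|B|\qquad\text{for every }J.
\]

If $z=xb$, then a member of $B$ that fixes every point moved by $b$ changes the same
cells at $z$ as at $x$. Thus $|N_J(z)|$ and $|N_J(x)|$ differ by at most $k\gamma|B|$.
Finally, prescribing the new symbol in one coordinate prescribes one changed cell, and
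hence a point that must be moved. This leaves at most $\gamma|B|$ moves. Since $D/|B|$ is
a fixed constant, (b) holds when $\gamma$ is small enough.
\end{proof}

An Ulam step can change almost every position of a permutation, so it needs a different
encoding.

\begin{proposition}\label{prop:ulam}
Fix $R\ge1$, and let $B\subseteq S_n$ be the Ulam ball of radius $R$ about the identity.
Then $|B|=(1+o(1))\,n^{2R}/R!$ as $n\to\infty$. For each $0<\varepsilon<1$, the set $B$
is $\varepsilon$-efficient for all large $n$.
\end{proposition}

\begin{proof}
Every member of $B$ is obtained from the identity by deleting $R$ letters and reinserting
them. Hence $|B|\le\binom nRn^R\le n^{2R}/R!$. Take
\[
  t=2R,\qquad D=\frac{(2R)!}{R!}\Bigl(\frac nM\Bigr)^{2R}.
\]
Then (c) holds when $M$ is large. Fix such an $M$ and the corresponding $\sigma$.

Put $g=\lfloor\sqrt n\rfloor$, and call the letters $1,\dots,Mg$ \emph{markers}. Reading
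a permutation from left to right, cut it immediately after the $jg$th marker for
$j=1,\dots,M-1$. Identify the permutation with its list of $M$ segments. Thus each $X_j$
is the set of sequences of distinct letters from $[n]$, with parity given by length.

A move in $J$ is made as follows. Split $J$ into $R$ ordered pairs, which can be done in
$(2R)!/R!$ ways. For each pair $(i,j)$, delete a letter that is not a marker from segment
$i$, and insert it immediately before some letter of segment $j$. This operation depends
only on the segments in $J$ and reverses their parities. It does not change the order of
the markers, so the new sequences are the segments of the new permutation. Hence (a)
holds.

The markers of a uniformly random permutation occupy a uniformly random $Mg$-subset of
the positions. The position of the $jg$th marker has mean $jg(n+1)/(Mg+1)$ and variance
$O(n^2/g)$. By Chebyshev's inequality, all but $o(n!)$ permutations have all their
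segments of length $n/M+O(n^{7/8})$, and then so do their neighbours.

At such a permutation, different choices in a move give different results, so
$|N_J(x)|=(1+o(1))D$. Prescribing one new segment prescribes one of the letters that is
moved, which leaves $O(D/n)$ moves. This proves (b) for large $n$. It also shows that
$|B|\ge(1-o(1))\binom MtD$. Since $M$ can be arbitrarily large, the formula for $|B|$
follows.
\end{proof}

\section{Consequence for covering codes}

It remains to cover the permutations that were missed. For $I\subseteq[n]$, we regard
$\Sym(I)$ as the subgroup of $S_n$ that fixes every point outside $I$. Efficiency of a
subset of $\Sym(I)$ is understood within $\Sym(I)$.

\begin{lemma}\label{lem:complete}
Let $I_0,\dots,I_m$ be disjoint subsets of $[n]$, and let
$B_j\subseteq B\cap\Sym(I_j)$ be nonempty. If $B_0,\dots,B_{m-1}$ are
$\varepsilon$-efficient, then
\[
  \frac{K(B)}{n!}\le(1+\varepsilon)\sum_{j=0}^{m-1}\frac{\varepsilon^j}{|B_j|}
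  +\varepsilon^m\,\frac{1+\log|B_m|}{|B_m|}.
\]
\end{lemma}

\begin{proof}
For $j<m$, choose independent random sets $T_j\subseteq\Sym(I_j)$ witnessing efficiency.
By the greedy bound \cite{Lovasz}, there is a set $T_m\subseteq\Sym(I_m)$ of density at
most $(1+\log|B_m|)/|B_m|$ that meets every left translate of $B_m$. Put
\[
  Z_j\coloneqq\{y\in\Sym(I_j):yB_j\cap T_j=\varnothing\},
\]
so that $Z_m=\varnothing$.

For $x\in S_n$, let $x^{(j)}\in\Sym(I_j)$ have its values in the same relative order as
the values of $x$ on $I_j$. If $b\in\Sym(I_j)$, then $(xb)^{(j)}=x^{(j)}b$, and
$(xb)^{(i)}=x^{(i)}$ for $i\ne j$. Define
\[
  T\coloneqq\bigcup_{j=0}^m
  \{x\in S_n:x^{(j)}\in T_j\text{ and }x^{(i)}\in Z_i\text{ for all }i<j\}.
\]
Given $x$, take the least $j$ with $x^{(j)}\notin Z_j$. Then $xb\in T$ for some
$b\in B_j$. Thus $T$ meets every $xB$. For a uniformly random $x$, the permutations
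$x^{(0)},\dots,x^{(m)}$ are independent and uniform. The expected density of $T$ is
therefore at most the stated bound.
\end{proof}

We apply the lemma twice with the same choice of parameters. Let $s\ge1$ and
$0<\beta\le1$ be fixed, and suppose that $|B|\le n^s$. For a fixed $0<\eta<1/2$, set
\[
  \varepsilon=\eta^{s+2/\beta},\qquad
  m=\Bigl\lfloor\frac{\beta\log\log n}{\log(1/\eta)}\Bigr\rfloor,
\]
and put $\alpha_j=(1-\eta)\eta^j$ for $j<m$ and $\alpha_m=\eta^m$. The $\alpha_j$ have
sum $1$, and each is at least $(\log n)^{-\beta}$. Suppose that, for all large $n$, the
hypotheses of Lemma~\ref{lem:complete} hold with
\begin{equation}\label{eq:sizes}
  |B_j|=(1+o(1))\,\alpha_j^s|B|\qquad\text{uniformly for }0\le j\le m.
\end{equation}
We have $\varepsilon/\eta^s=\eta^{2/\beta}\le\eta$ and
$\eta^{2m/\beta}=O((\log n)^{-2})$. The lemma then gives
\begin{equation}\label{eq:final}
  \limsup_{n\to\infty}\frac{K(B)|B|}{n!}\le\frac{1+\eta}{(1-\eta)^{s+1}}.
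\end{equation}
The right side tends to $1$ as $\eta\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $c\le1$. Take $s=k$ and $\beta=c/(4k)$, and note that $|B|\le n^k$.
Assign the points of $[n]$ independently to $I_0,\dots,I_m$, with probabilities
$\alpha_0,\dots,\alpha_m$, and put $B_j=B\cap\Sym(I_j)$.

The mean of $|B_j|$ is $\alpha_j^k|B|\ge(\log n)^{-c/4}|B|$. Permutations that move
disjoint sets of points contribute independently, so the variance is at most
$k(\log n)^{-c}|B|^2$. Since $m=O(\log\log n)$, Chebyshev's inequality gives a partition
satisfying \eqref{eq:sizes}. No point is moved by more than a fraction
$O((\log n)^{-3c/4})$ of the members of $B_j$. By Proposition~\ref{prop:support}, all the
$B_j$ are $\varepsilon$-efficient for large $n$. Hence \eqref{eq:final} holds for every
$\eta$. Together with $K(B)\ge n!/|B|$, this proves the theorem.
\end{proof}

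\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each metric, the ball about $x$ is $x$ times the ball about the identity. By
\eqref{eq:trivial}, it suffices to find a subset $B$ of the latter with
$|B|=(1+o(1))V_d(n,R)$ and $K(B)\le(1+o(1))\,n!/|B|$.

For the Hamming metric, let $B$ consist of the $D_R\binom nR$ permutations that move
exactly $R$ points. The rest of the ball has size $O(n^{R-1})$. For the Cayley metric,
let $B$ consist of the products of $R$ disjoint transpositions. The other members of the
ball move fewer than $2R$ points, so there are $O(n^{2R-1})$ of them. For the Kendall
metric, let $B$ consist of the $\binom{n-R}{R}$ products of $R$ disjoint adjacent
transpositions. The ball consists of the permutations with at most $R$ inversions, and
counting inversion tables bounds its size by $\binom{n+R}{R}$. In all three cases, each
point is moved by a fraction $O(1/n)$ of the members of $B$, and
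Theorem~\ref{thm:general} applies.

For the Ulam metric, let $B$ be the whole ball, and take $s=2R$ and $\beta=1$. Let the
$I_j$ be disjoint intervals of lengths $\lfloor\alpha_jn\rfloor$, and let $B_j$ be the
Ulam ball of radius $R$ in $\Sym(I_j)$. Then $B_j\subseteq B$. Every interval has length
at least $\lfloor n/\log n\rfloor$, so Proposition~\ref{prop:ulam} gives both
\eqref{eq:sizes} and the efficiency of all the $B_j$ for large $n$. The result follows
from \eqref{eq:final}.
\end{proof}

\section{Why subgroups do not suffice}

The closest analogue of a linear code in $S_n$ is a subgroup. Binary linear codes
approach the sphere-covering bound along a sequence of lengths; see \cite{Liu} and the
references there. Subgroups of $S_n$, however, miss it by a power of $n$.

\begin{proposition}\label{prop:subgroups}
Let $d$ and $R$ be as in Theorem~\ref{thm:main}. A subgroup of $S_n$ with covering radius
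at most $R$ has index $O\bigl(V_d(n,R)^{1/2}\bigr)$.
\end{proposition}

\begin{proof}
Let $B$ be the ball about the identity, so that $|B|=\Theta(n^s)$ with $s$ as in
Table~\ref{tab:balls}. Suppose that $\Gamma\le S_n$ and $\Gamma B=S_n$. For large $n$,
the index of $\Gamma$ is less than $\binom n{s+1}$. By
\cite[Theorem 5.2B]{DixonMortimer}, there is then a set $\Delta$ of at most $s$ points
such that $\Gamma$ contains every even permutation fixing $\Delta$ pointwise. The coset
$\Gamma b$ is therefore determined by the sign of $b$ and the positions $b^{-1}(i)$ for
$i\in\Delta$.

In the Hamming and Cayley cases, $b$ moves at most $s$ points, so at most $s/2$ of these
positions lie outside $\Delta$. In the Kendall case, each letter is displaced by at most
$R$. In the Ulam case, all but at most $R=s/2$ letters are displaced by at most $R$. In
every case there are $O(n^{s/2})$ cosets $\Gamma b$ with $b\in B$.
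\end{proof}

Finally, we note what Theorem~\ref{thm:main} does not give. The radius is fixed, and we
have not estimated the rate of convergence. In the codes constructed here, all but
$o(n!)$ permutations lie in exactly one ball, because the balls cover $S_n$ and have
total size $(1+o(1))\,n!$. The balls need not be disjoint, so the theorem does not
determine the size of optimal error-correcting codes in these metrics.

\begin{thebibliography}{99}

\bibitem{Hexagon}
\emph{Asymptotically optimal covering codes and exact-distance partitions for every
prime-power alphabet at all lengths}, Hexagon preprint 2612.04931v1 (2026), as cited in
\cite{Liu}.

\bibitem{BuzagloEtzion}
S.~Buzaglo and T.~Etzion, \emph{Bounds on the size of permutation codes with the Kendall
$\tau$-metric}, IEEE Trans. Inform. Theory \textbf{61} (2015), 3241--3250.

\bibitem{CameronWanless}
P.~J. Cameron and I.~M. Wanless, \emph{Covering radius for sets of permutations},
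Discrete Math. \textbf{293} (2005), 91--109.

\bibitem{CHLL}
G.~Cohen, I.~Honkala, S.~Litsyn, and A.~Lobstein, \emph{Covering Codes}, North-Holland,
Amsterdam, 1997.

\bibitem{CEK}
J.~N. Cooper, R.~B. Ellis, and A.~B. Kahng, \emph{Asymmetric binary covering codes},
J. Combin. Theory Ser. A \textbf{100} (2002), 232--249.

\bibitem{DixonMortimer}
J.~D. Dixon and B.~Mortimer, \emph{Permutation Groups}, Springer, New York, 1996.

\bibitem{HendreyWanless}
K.~Hendrey and I.~M. Wanless, \emph{Covering radius in the Hamming permutation space},
arXiv:1811.09040.

\bibitem{KP}
G.~A. Kabatiansky and V.~I. Panchenko, \emph{Unit sphere packings and coverings of the
Hamming space}, Problemy Peredachi Informatsii \textbf{24} (1988), no.~4, 3--16.

\bibitem{KSV}
M.~Krivelevich, B.~Sudakov, and V.~H. Vu, \emph{Covering codes with improved density},
IEEE Trans. Inform. Theory \textbf{49} (2003), 1812--1815.

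\bibitem{Liu}
M.~Liu, \emph{The minimum density of binary covering codes}, arXiv:2612.45940.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{On the ratio of optimal integral and fractional covers}, Discrete
Math. \textbf{13} (1975), 383--390.

\bibitem{Nilsson}
W.~Nilsson, \emph{Asymptotically optimal binary Hamming coverings at every length},
certXiv 2612.00134v4 (2026), as cited in \cite{Liu}.

\bibitem{Quistorff}
J.~Quistorff, \emph{A survey on packing and covering problems in the Hamming permutation
space}, Electron. J. Combin. \textbf{13} (2006), A1.

\bibitem{Rodl}
V.~R\"odl, \emph{On a packing and covering problem}, European J. Combin. \textbf{6}
(1985), 69--78.

\bibitem{RothausThompson}
O.~Rothaus and J.~G. Thompson, \emph{A combinatorial problem in the symmetric group},
Pacific J. Math. \textbf{18} (1966), 175--178.

\bibitem{SomlaiXiaZhou}
G.~Somlai, B.~Xia, and S.~Zhou, \emph{Tilings of symmetric and alternating groups by
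conjugacy classes}, arXiv:2610.01267.

\bibitem{WangMazumdarWornell}
D.~Wang, A.~Mazumdar, and G.~W. Wornell, \emph{Compression in the space of permutations},
IEEE Trans. Inform. Theory \textbf{61} (2015), 6417--6431.

\end{thebibliography}

\end{document}
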